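\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\A{{\mathbb A}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\HH{{\mathcal H}}
\newcommand\OO{{\mathcal O}}
\newcommand\ns{\mathrm{ns}}
\newcommand\h{\mathrm{h}}
\newcommand\ba{{\mathbf a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Integral points on $X_{\ns}^{+}(p)$ and three logarithms]{Bounding integral points on $X_{\ns}^{+}(p)$\\ with three logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G16, 11J86; Secondary 14G35, 11G50}
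\keywords{Modular curves, non-split Cartan, $j$-invariant, Baker's method}

\begin{abstract}
We give a short proof that $\log|j(P)|<10^{12}p^{7}(\log p)^{3}$ for every prime $p\ge 7$ and every integral point $P$ on the modular curve $X_{\ns}^{+}(p)$. This implies both bounds of Bajolet and Sha. The box principle reduces the problem, for every $p$, to one linear form in the logarithms of three explicit numbers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\ge 7$. To the normalizer of a non-split Cartan subgroup of $\GL_2(\F_p)$ one attaches a modular curve $X_{\ns}^{+}(p)$ over $\Q$, see \cite[Section A.5]{Se97}. A point $P\in X_{\ns}^{+}(p)(\Q)$ is \emph{integral} when $j(P)\in\Z$.

Since there are $(p-1)/2\ge 3$ cusps, the integral points are finite in number, and Bilu \cite{Bi95,Bi02} showed that Baker's method bounds them effectively. The cusps form a single Galois orbit, so the bounds obtained by Runge's method in \cite{BP} do not apply. The first explicit bounds are due to Bajolet and Sha \cite{BS}.

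Our purpose is to prove their theorem in a simpler way. The argument also gives a stronger result.

\begin{theorem}\label{main}
Let $p\ge 7$ be prime. Every integral point $P$ on $X_{\ns}^{+}(p)$ satisfies
$$
\log|j(P)|<10^{12}\,p^{7}(\log p)^{3}.
$$
\end{theorem}

Theorems 1.1 and 1.2 of \cite{BS} are immediate consequences.

\begin{theorem}[Bajolet--Sha]\label{BSthm}
Let $p\ge 7$ be prime, and let $d\ge 3$ divide $(p-1)/2$. Every integral point $P$ on $X_{\ns}^{+}(p)$ satisfies
$$
\log|j(P)|<30^{d+5}\,d^{-2d+4.5}\,p^{6d+5}(\log p)^{2}
$$
and
$$
\log|j(P)|<41993\cdot 13^{p}\,p^{2p+7.5}(\log p)^{2}.
$$
\end{theorem}

The exponent of $p$ in the first bound is at least $23$, and both bounds are more than exponential in $p$ when $(p-1)/2$ is prime. We know of no earlier bound that is polynomial in $p$ for all $p$.

In \cite{BS}, the value at $P$ of a modular unit, chosen in advance, is expressed through a maximal independent system of units of a field of degree $d$. This gives a linear form in $d$ logarithms. Bounding its coefficients takes estimates for a class number, for regulators, for $L(1,\chi)$ and for the inverse of a matrix of logarithms. Sha \cite{Sha} and Cai \cite{Cai} treat general modular curves, again with a full system of units and regulator estimates. The computations of Bajolet, Bilu and Matschke \cite{BBM} start from the bound of \cite{BS}.

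We proceed in the opposite order: we choose the logarithms first, and let the modular unit depend on $P$. Put $n=(p-1)/2$. The $p$-units of the real cyclotomic field form a group of rank $n$. Take the values at $P$ of $n-1$ normalized modular units, together with three fixed independent $p$-units. These $n+2$ numbers satisfy two independent multiplicative relations. Hence they satisfy one in which the modular part has order zero at the cusp near $P$, and is therefore very close to $1$. This is a small linear form in three logarithms. The box principle finds the relation and bounds its coefficients in a single step. No system of fundamental units, class number, regulator or $L$-function is needed, and neither is the Manin--Drinfeld theorem. We quote only the basic properties of $j$ and of Siegel functions, and Matveev's inequality \cite{Ma} for three logarithms. All of these are also used in \cite{BS}.

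Several ingredients come from earlier work. Applying Baker's inequality to a modular unit equal to $1$ at the nearby cusp is the strategy of \cite{Bi95,Bi02}. Our functions $U_s$ are powers of those in \cite{BS}. Applying Liouville's inequality to a first non-zero coefficient, as we do in Section~\ref{zero}, is the idea of \cite[Section 6]{BS}, for which the authors thank Bilu. Finding small multiplicative relations by the geometry of numbers is classical, see \cite{LP}, and the last step in the proof of Proposition~\ref{relation} is a weak form of Schinzel's theorem on totally real numbers \cite{Sch}. Finally, the presence of many small linear forms at once was exploited by Loxton \cite{Lo}, and, for the numerical reduction of Baker's bound, in \cite{BH,BBM}.

\section{Notations and conventions}

We put
$$
n=\frac{p-1}{2}\ge 3,\qquad \zeta=e^{2\pi i/p},\qquad K=\Q(\zeta+\zeta^{-1}),\qquad \A=\F_p^2\setminus\{(0,0)\}.
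$$
The field $K$ is totally real of degree $n$, and it has exactly one prime above $p$. A \emph{$p$-unit} is an element of $K^\times$ which is a unit at all the other primes. For $y\in\F_p^\times$ the algebraic integer $1-\zeta^y$ divides $p$, and $4/p\le|1-\zeta^y|\le 2$. Thus
\begin{equation}\label{cyc}
\bigl|\log|1-\zeta^y|\bigr|\le\log p.
\end{equation}

We write $\h(\cdot)$ for the absolute logarithmic height. Logarithms are principal, so that
\begin{equation}\label{log}
|\log(1-z)|\le 2|z|,\qquad |\log(1-z)+z|\le|z|^2\qquad(|z|\le 1/2).
\end{equation}

For $\tau$ in the upper half-plane $\HH$ we put $q=e^{2\pi i\tau}$ and $t=e^{2\pi i\tau/p}$. If $\tau$ lies in the standard fundamental domain $D$ of $\SL_2(\Z)$, then by \cite[Corollary 2.2]{BP}
\begin{equation}\label{jq}
|j(\tau)|\le\max\{3500,\ 2|q|^{-1}\}.
\end{equation}

\section{Preparations}

\subsection{Siegel functions}

Let $F$ be the field of modular functions of level $p$ with Fourier coefficients in $\Q(\zeta)$. It is Galois over $\Q(j)$ with group $\GL_2(\F_p)/\pm1$. Under this identification $\zeta^g=\zeta^{\det g}$, and $f^g=f\circ g$ for $g\in\SL_2(\Z)$, see \cite[Chapter 6]{Shi}.

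For $\ba=(x,y)\in\A$, represented with $0\le x,y<p$, let $u_\ba$ be the $12p^2$-th power of the Siegel function of index $(x/p,y/p)$. This exponent removes the root of unity in front of the usual product \cite[p.~29]{KL}, which becomes
\begin{equation}\label{siegel}
u_\ba=q^{6x^2-6px+p^2}\prod_{\substack{k\ge 0\\ k\equiv x\bmod p}}(1-\zeta^{y}t^k)^{12p^2}\prod_{\substack{k\ge 1\\ k\equiv -x\bmod p}}(1-\zeta^{-y}t^k)^{12p^2}.
\end{equation}
We use two standard facts, see \cite[Chapter 2]{KL} or \cite[Proposition 4.2]{BP}.
\begin{enumerate}
\item[(S1)] $u_\ba\in F$, and $u_\ba^g=u_{\ba g}$ for all $g\in\GL_2(\F_p)$.
\item[(S2)] Both $u_\ba$ and $p^{12p^2}u_\ba^{-1}$ are integral over $\Z[j]$.
\end{enumerate}

\subsection{The curve $X_{\ns}^{+}(p)$ and the point $P$}

Let $G$ be the normalizer of a non-split Cartan subgroup. The function field of $X_{\ns}^{+}(p)$ over $\Q$ is $F^G$. Fix an integral point $P$, and a point $\tau\in\HH$ above it. For $g\in\SL_2(\Z)$, the map $f\mapsto f\circ g$ allows us to replace $(G,\tau)$ by $(g^{-1}Gg,g^{-1}\tau)$. So we may suppose that $\tau\in D$. From here on $q$ and $t$ are evaluated at this $\tau$, and we put
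$$
L=-\log|q|,\qquad B=L^{p+1}.
$$
If $L<p^7$, then Theorem~\ref{main} follows from \eqref{jq}. We therefore assume that
$$
L\ge p^7.
$$
Then $L/\log L>\sqrt L\ge p^{7/2}>2p^2(p+1)$, which gives
\begin{equation}\label{small}
|t|=e^{-L/p}<B^{-2p}.
\end{equation}

Identify the space of rows $\F_p^2$ with $\F_{p^2}$ so that $(1,0)$ corresponds to $1$ and $G$ consists of the maps $z\mapsto\lambda z$ and $z\mapsto\lambda z^p$, with $\lambda\in\F_{p^2}^\times$. These have determinants $\lambda^{p+1}$ and $-\lambda^{p+1}$. The norm $z\mapsto z^{p+1}$ becomes a quadratic form $Q$ on $\F_p^2$ such that
\begin{equation}\label{Q}
Q(1,0)=1,\qquad Q(\A)=\F_p^\times,\qquad Q(\ba g)=\pm\det(g)\,Q(\ba)\quad(g\in G).
\end{equation}
Since $Q(0,1)\ne0$, the polynomial $Q(x,Y)\in\F_p[Y]$ has degree exactly $2$ for every $x\in\F_p$.

\subsection{Modular units on $X_{\ns}^{+}(p)$}

For $1\le s\le n$ put
$$
\OO_s=\{\ba\in\A: Q(\ba)=\pm s\},\qquad U_s=\prod_{\ba\in\OO_s}u_\ba.
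$$
As $\OO_s=-\OO_s$, formula \eqref{siegel} gives $U_s(\tau)=\gamma_sv_s$, where
\begin{equation}\label{v}
\gamma_s=\prod_{y:\,(0,y)\in\OO_s}(1-\zeta^y)^{12p^2},\qquad
v_s=q^{m_s}\prod_{k\ge1}\ \prod_{y:\,(k,y)\in\OO_s}(1-\zeta^yt^k)^{24p^2},
\end{equation}
and $m_s=\sum_{(x,y)\in\OO_s}(6x^2-6px+p^2)\in\Z$. In a pair $(k,y)$ we always read $k$ modulo $p$.

\begin{lemma}\label{units}
Each $v_s$ is a $p$-unit of $K$. Moreover $|m_s|\le 4p^3$, and $\bigl|\log|v_s^\sigma|\bigr|\le p^4L$ for all $\sigma\in\Gal(K/\Q)$.
\end{lemma}

\begin{proof}
By (S1) and \eqref{Q}, an element $g\in G$ sends $U_s$ to $U_r$, where $r\equiv\pm s\det g$. If $g$ acts trivially on $K$, then $\det g=\pm1$, so $g$ fixes $U_s$. Hence $U_s$ lies in $KF^G=K(X_{\ns}^{+}(p))$, and $\Gal(K/\Q)$ permutes the functions $U_1,\dots,U_n$. As $P$ is rational, the values $U_s(\tau)=U_s(P)$ lie in $K$ and are permuted by $\Gal(K/\Q)$. They are $p$-units by (S2), because $j(P)\in\Z$. The number $\gamma_s$ is real and divides a power of $p$ in $\Z[\zeta]$, so it is a $p$-unit of $K$ too. Therefore so is $v_s$.

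The set $\OO_s$ has at most four elements with any given first coordinate. Since $|6x^2-6px+p^2|\le p^2$ for $0\le x<p$, we get $|m_s|\le4p^3$. From \eqref{cyc} and \eqref{log} we also get
$$
\bigl|\log|\gamma_s^\sigma|\bigr|\le48p^2\log p,\qquad
\bigl|\log|v_s|\bigr|\le4p^3L+192p^2\sum_{k\ge1}|t|^k\le5p^3L.
$$
Finally $v_s^\sigma=\gamma_rv_r/\gamma_s^\sigma$ for some $r$, and $5p^3L+96p^2\log p\le p^4L$.
\end{proof}

\section{Baker's method on $X_{\ns}^{+}(p)$}

\subsection{Three cyclotomic numbers}

Our logarithms will be those of
$$
\alpha_1=2+2\cos\frac{2\pi}{p},\qquad \alpha_2=2+2\cos\frac{4\pi}{p},\qquad \alpha_3=p.
$$
The first two are conjugate units of $K$: their conjugates are the numbers $|1+\zeta^y|^2$ with $y\in\F_p^\times$, and $1+\zeta^y=(1-\zeta^{2y})/(1-\zeta^y)$ is a unit. This description and \eqref{cyc} give
\begin{equation}\label{alpha}
\h(\alpha_1)=\h(\alpha_2)\le\log4,\qquad |\log\alpha_i^\sigma|\le4\log p
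\end{equation}
for all $i$ and $\sigma$. Since $p\ge7$, we have $4>\alpha_1>\alpha_2>1$.

\begin{lemma}\label{indep}
If $\alpha_1^{b_1}\alpha_2^{b_2}\alpha_3^{b_3}=1$ with $b_i\in\Z$, then $b_1=b_2=b_3=0$.
\end{lemma}

\begin{proof}
Taking norms gives $b_3=0$. Taking heights in $\alpha_1^{b_1}=\alpha_2^{-b_2}$ gives $|b_1|=|b_2|$, as $\h(\alpha_1)=\h(\alpha_2)>0$. Now $|b_1|\log\alpha_1=|b_2|\log\alpha_2$ forces $b_1=b_2=0$.
\end{proof}

\subsection{A multiplicative relation}

\begin{proposition}\label{relation}
There are integers $c_2,\dots,c_n,b_1,b_2,b_3$ of absolute value at most $B$, with $c_2,\dots,c_n$ not all zero, such that
\begin{equation}\label{rel}
\sum_{s=2}^nc_sm_s=0\qquad\text{and}\qquad\prod_{s=2}^nv_s^{c_s}=\pm\alpha_1^{b_1}\alpha_2^{b_2}\alpha_3^{b_3}.
\end{equation}
\end{proposition}

\begin{proof}
To $(c_2,\dots,c_n,b_1,b_2,b_3)\in\Z^{n+2}$ attach the integer $m=\sum c_sm_s$ and the $p$-unit $\xi=\prod v_s^{c_s}\prod\alpha_i^{-b_i}$. Consider the homomorphism
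$$
\Z^{n+2}\to\R^{n+1},\qquad(c_2,\dots,b_3)\mapsto\bigl(m,\ (\log|\xi^\sigma|)_{\sigma\in\Gal(K/\Q)}\bigr).
$$
By Lemma~\ref{units} and \eqref{alpha}, the entries of its matrix have absolute value at most $p^4L$.

Let $N=\lfloor L^2\rfloor$, so that $N\ge p^6L$ and $N^{n+1}\le B$. The set $\{0,1,\dots,N^{n+1}\}^{n+2}$ has more than $N^{(n+1)(n+2)}$ elements, and it is mapped into a cube of side $2(n+2)p^4LN^{n+1}$. Cut each edge of this cube into $N^{n+2}$ equal parts. We obtain $N^{(n+1)(n+2)}$ small cubes, each of side
$$
\frac{2(n+2)p^4L}{N}\le\frac{p+3}{p^2}<\frac1n.
$$
Two elements are mapped into the same small cube. Their difference is a non-zero vector, with coordinates at most $B$ in absolute value, for which $|m|<1/n$ and $\bigl|\log|\xi^\sigma|\bigr|<1/n$ for all $\sigma$. In particular $m=0$.

The absolute value of the norm of $\xi$ is an integral power of $p$ between $1/e$ and $e$, so it equals $1$. As $K$ has only one prime above $p$, the number $\xi$ is a unit. Then $\xi^2-1$ is an algebraic integer. Since $K$ is totally real and $n\ge3$, all its conjugates have absolute value at most $e^{2/3}-1<1$. Hence $\xi^2=1$, which proves \eqref{rel}. If all the $c_s$ were zero, then all the $b_i$ would be zero by Lemma~\ref{indep}, a contradiction.
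\end{proof}

\subsection{Preparation for Baker's inequality}

Fix integers as in Proposition~\ref{relation}. For $k\ge1$ and $y\in\F_p$, put $c(k,y)=c_s$ if $Q(k,y)=\pm s$ with $2\le s\le n$, and $c(k,y)=0$ if $Q(k,y)\in\{0,\pm1\}$. Define
\begin{equation}\label{series}
\Lambda=24p^2\sum_{k\ge1}\sum_{y\in\F_p}c(k,y)\log(1-\zeta^yt^k).
\end{equation}
By \eqref{log} and \eqref{small},
\begin{equation}\label{upper}
|\Lambda|\le96p^3B|t|\le B^2|t|\le|t|^{1/2}=e^{-L/(2p)}.
\end{equation}
When we substitute \eqref{v} in \eqref{rel}, the powers of $q$ cancel, and we find that $e^\Lambda=\pm\alpha_1^{b_1}\alpha_2^{b_2}\alpha_3^{b_3}$. Thus $e^\Lambda$ is real. As $|\Lambda|<1$, the number $\Lambda$ is itself real, and
\begin{equation}\label{form}
\Lambda=b_1\log\alpha_1+b_2\log\alpha_2+b_3\log\alpha_3.
\end{equation}

\subsection{Using Baker's inequality}

We need the following case of \cite[Corollary 2.3]{Ma}. The constant given there for three real logarithms is $\frac e2\cdot30^6\cdot3^{4.5}<1.4\cdot10^{11}$.

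\begin{theorem}[Matveev]
Let $\alpha_1,\alpha_2,\alpha_3$ be positive elements of a real number field of degree $n$, and let $A_i\ge\max\{n\h(\alpha_i),|\log\alpha_i|,0.16\}$. Let $b_1,b_2,b_3$ be integers of absolute value at most $B$. If $\Lambda=\sum b_i\log\alpha_i\ne0$, then
$$
-\log|\Lambda|<1.4\cdot10^{11}\,n^2A_1A_2A_3(1+\log n)(1+\log B).
$$
\end{theorem}

Lemma~\ref{nonzero} below shows that the form \eqref{form} is not zero. By \eqref{alpha} we may take $A_1=A_2=n\log4$ and $A_3=n\log p$. Comparing with \eqref{upper}, we obtain
\begin{equation}\label{baker}
\frac{L}{2p}<1.4\cdot10^{11}(\log4)^2\,n^5(\log p)(1+\log n)(1+\log B).
\end{equation}

\section{Computations}

\begin{proof}[Proof of Theorem~\ref{main}]
For $p\ge7$ we have
$$
1+\log n<1.16\log p,\qquad 1+\log B\le(p+2)\log L,\qquad n^5(p+2)<p^6/32.
$$
Since $1.4\cdot(\log4)^2\cdot1.16/32<0.1$, inequality \eqref{baker} yields
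$$
L<T\log L,\qquad\text{where } T=2\cdot10^{10}p^7(\log p)^2<p^{21}.
$$
From $\log L<\sqrt L$ we get $L<T^2$, and so $\log L<42\log p$. Therefore
$$
L<8.4\cdot10^{11}p^7(\log p)^3,
$$
and the theorem follows from \eqref{jq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BSthm}]
As $3\le d<p$, we have
$$
30^{d+5}d^{-2d+4.5}p^{6d+5}>30^8p^{4d+5}\ge30^8p^{17}>10^{12}p^7\log p.
$$
Also $41993\cdot13^p>10^{12}$ and $p^{2p+7.5}>p^7\log p$. So both bounds exceed the bound of Theorem~\ref{main}.
\end{proof}

\section{The case $\Lambda=0$}\label{zero}

It remains to see that this case does not occur. We use only the series \eqref{series}, the inequality \eqref{small}, and the fact that the $c_s$ are bounded by $B$ and not all zero.

\begin{lemma}\label{nonzero}
We have $\Lambda\ne0$.
\end{lemma}

\begin{proof}
Some $c_s$ is non-zero and $Q(\A)=\F_p^\times$. So there is a least $k\ge1$ for which the function $y\mapsto c(k,y)$ is not identically zero.

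This function also takes the value $0$. Indeed, if $k=1$, then $c(1,0)=0$ because $Q(1,0)=1$. Suppose that $k>1$. Each of the quadratic polynomials $Q(k,Y)$ and $Q(1,Y)$ takes $(p+1)/2$ values on $\F_p$, so $Q(k,y)=Q(1,y')$ for some $y,y'$. Then $c(k,y)=c(1,y')=0$, by the minimality of $k$.

A rational linear combination of $1,\zeta,\dots,\zeta^{p-1}$ vanishes only when all its coefficients are equal. Hence the algebraic integer
$$
\theta=\sum_{y\in\F_p}c(k,y)\zeta^y
$$
is not zero. Its conjugates have absolute value at most $pB$, so taking the norm from $\Q(\zeta)$ gives $|\theta|\ge(pB)^{2-p}$. On the other hand, \eqref{series} and \eqref{log} give
$$
\left|\frac{\Lambda}{24p^2}+\theta t^k\right|\le pB\Bigl(|t|^{2k}+2\sum_{\ell>k}|t|^\ell\Bigr)\le5pB|t|^{k+1}.
$$
By \eqref{small} we have $|t|<(pB)^{-p}$, so $5pB|t|<(pB)^{2-p}\le|\theta|$. The right-hand side above is thus smaller than $|\theta t^k|$, and $\Lambda\ne0$.
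\end{proof}

\end{document}
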